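\documentclass[12pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\interior}{int}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Fibered knots of prescribed genus and volume in 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $g(M)$ be the least genus of a fibered knot in a closed, connected, oriented 3-manifold $M$. We prove that for every $g\geq \max\{2,g(M)+1\}$ and every large $V$, there is a hyperbolic fibered knot in $M$ of genus $g$ whose volume exceeds $V$ by less than $\exp(-e^{V/50})$. The bound on the genus is sharp, and the error is sharp up to the constant $1/50$. We also extend the answer to a question of Hirose, Kalfagianni, and Kin on double branched covers to every genus $g\geq 2$ that is at least the Heegaard genus of $M$.
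\end{abstract}

\maketitle

\section{Introduction}

Throughout, $M$ is a closed, connected, oriented 3-manifold. It contains a fibered link \cite{Alexander}, which can be chosen to be a knot \cite{Myers} with hyperbolic complement \cite{CH}. Baker, Futer, Purcell, and Schleimer \cite{BFPS} showed that in $S^3$ the hyperbolic fibered knots of any fixed genus $g\geq 2$ have unbounded volume. Oakley \cite{Oakley} proved the same in an arbitrary $M$ once $g$ is sufficiently large. His threshold depends on a presentation of $M$ as a branched cover of a closed braid.

In this paper we find the sharp threshold, and we show that above it the volume can be prescribed almost exactly. Let $g(M)$ denote the least genus of a fibered knot in $M$.

\begin{theorem}\label{main}
For every $M$ there is a constant $V_0$ with the following property. For all $g\geq\max\{2,g(M)+1\}$ and all $V\geq V_0$, there is a fibered knot $K\subseteq M$ of genus $g$ such that $M-K$ is hyperbolic and
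\[V<\vol(M-K)<V+\exp(-e^{V/50}).\]
\end{theorem}

Since $V_0$ does not depend on $g$, the theorem gives knots of bounded volume and large genus as well as knots of fixed genus and large volume. There are no fibered knots of genus less than $g(M)$, and the next result shows that the other excluded genera cannot be added to the statement.

\begin{theorem}\label{sharpgenus}
\leavevmode
\begin{enumerate}
\item In any $M$, the hyperbolic fibered knots of genus at most one realize only finitely many volumes.
\item For every $h\geq 1$ there is a manifold $M$ with $g(M)=h$ that contains no hyperbolic fibered knot of genus $h$.
\item For every $h\geq 2$ there is a hyperbolic manifold $M$ with $g(M)=h$ for which the conclusion of Theorem \ref{main} holds for all $g\geq h$.
\end{enumerate}
\end{theorem}

Thus the best threshold in Oakley's theorem is $2$ when $g(M)\leq 1$. For each larger value of $g(M)$ it is either $g(M)$ or $g(M)+1$, and both occur. We do not have a criterion that decides between these two for a given $M$.

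The doubly exponential error is also of the right order. Up to the constant $1/50$, it could not be improved by using all hyperbolic 3-manifolds at once.

\begin{theorem}\label{gaps}
For every sufficiently large $V$, the interval $[V,V+1]$ contains an open interval of length $\exp(-e^{3V})$ in which no orientable hyperbolic 3-manifold has its volume.
\end{theorem}

We deduce Theorem \ref{main} from the following statement about an arbitrary fibered link.

\begin{theorem}\label{books}
Fix an open book decomposition of $M$ whose page has genus $h$ and $b$ boundary components. There is a constant $V_0$ such that for all $g\geq\max\{2,h+1\}$ and all $V\geq V_0$, some sequence of positive stabilizations produces an open book with page of genus $g$ whose binding $K$ has $b$ components, is hyperbolic, and satisfies
\[V<\vol(M-K)<V+\exp(-e^{V/50}).\]
\end{theorem}

Positive stabilization preserves the supported contact structure, and every contact structure is supported by a fibered knot (Giroux; see \cite{Etnyre}). So Theorem \ref{main} also holds for the knots supporting any given contact structure, with $g(M)$ replaced by the least genus of such a knot.

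Our method has an application to branched covers. Let $\mathfrak{D}_g(M)$ be the set of mapping classes of the closed surface of genus $g$ whose mapping tori are 2-fold covers of $M$ branched along a link. Hirose, Kalfagianni, and Kin \cite[Question 4]{HKK} asked whether, for large $g$, the pseudo-Anosov elements of $\mathfrak{D}_g(M)$ have mapping tori of unbounded volume. Oakley \cite{Oakley} answered this for large even $g$. We remove the parity restriction and make the range explicit.

\begin{theorem}\label{covers}
If $g\geq 2$ is at least the Heegaard genus of $M$, then $\mathfrak{D}_g(M)$ contains pseudo-Anosov elements whose mapping tori have arbitrarily large volume.
\end{theorem}

\subsection{Outline of the proof}
We start from an open book $(S,\varphi)$ and plumb a chain of Hopf bands onto it, which gives a monodromy $\varphi\theta$. For any $f\in\Mod(S)$, the monodromy $f\varphi f^{-1}\theta$ describes the same manifold, because $f$ only changes the plumbing arc. Inserting a mapping class together with its inverse is the idea behind the braids of \cite{BFPS} and \cite{Oakley}. Stabilizing along a complicated arc to get a pseudo-Anosov monodromy is due to Colin and Honda \cite{CH}. We set this up in Section \ref{sec:construction}.

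Those papers estimate volume coarsely, and we need to compute it. In Section \ref{sec:volume} we take $f$ to be a product of Dehn twists in a one-holed torus and drill out the twisting curves, as in work of Agol \cite{Agol}. The drilled manifold splits along thrice-punctured spheres, so its volume is a sum by a theorem of Adams \cite{Adams1}. One summand depends on the genus but stays bounded. The others are volumes of Dehn fillings of the Borromean rings, which we may choose freely. By the asymptotics of Neumann and Zagier \cite{NZ}, a greedy choice approaches any large target at a doubly exponential rate.

Section \ref{sec:sharp} proves Theorems \ref{sharpgenus} and \ref{gaps}. The latter is a quantitative form of the J{\o}rgensen--Thurston description of the set of volumes. Section \ref{sec:covers} proves Theorem \ref{covers}.

\section{Background}

We write $S_{g,b}$ for the compact, connected, oriented surface of genus $g$ with $b$ boundary components. Mapping classes fix the boundary pointwise and are composed as functions. A \emph{hyperbolic} 3-manifold is an orientable one whose interior has a complete hyperbolic metric of finite volume.

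\subsection{Curves and Mapping Classes}
A \emph{curve} is a simple closed curve that is neither null-homotopic nor boundary parallel, usually considered up to isotopy. A \emph{multicurve} is a nonempty union of disjoint, pairwise non-isotopic curves. Two curves \emph{cross} if their geometric intersection number $i(\cdot,\cdot)$ is positive. A family of curves \emph{fills} if every curve crosses one of its members. We write $T_a$ for the right-handed Dehn twist about $a$. By \cite[Proposition 3.4]{FM},
\begin{equation}\label{twist}
i(T_a^n(\beta),\gamma)=|n|\,i(a,\beta)\,i(a,\gamma)\qquad\text{whenever } i(\beta,\gamma)=0.
\end{equation}

The next lemma is a standard limiting argument, versions of which appear in \cite{CH, Oakley}. See \cite{FLP} for the facts about the space $\mathcal{PML}$ of projective measured laminations that it uses.

\begin{lemma}\label{fill}
Let $\varphi$ be a homeomorphism of a surface $S$, possibly reversing orientation. Suppose that a subgroup $G\leq\Mod(S)$ contains a pseudo-Anosov element and the twist about a curve $d$ with $\varphi(d)\neq d$. Then for every curve $z$ there is $u\in G$ such that $u(z)$ and $\varphi u(z)$ fill $S$.
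\end{lemma}

\begin{proof}
Let $f\in G$ be pseudo-Anosov with attracting lamination $\lambda$. Since $i(\lambda,d)>0$, we have $T_d^n(\lambda)\to d$ in $\mathcal{PML}(S)$. The fixed set of $\varphi$ is closed and omits $d$. So after conjugating $f$ by a power of $T_d$, we may assume $\varphi(\lambda)\neq\lambda$.

Now $f^n(z)\to\lambda$ and $\varphi f^n(z)\to\varphi(\lambda)$. Suppose that for infinitely many $n$ some curve crosses neither $f^n(z)$ nor $\varphi f^n(z)$. A limit point $\nu$ of these curves satisfies $i(\nu,\lambda)=i(\nu,\varphi(\lambda))=0$. As $\lambda$ is minimal, filling, and uniquely ergodic, this forces $\lambda=\nu=\varphi(\lambda)$, a contradiction. Hence $u=f^n$ works for large $n$.
\end{proof}

\subsection{Mapping Tori and Open Books}
For an orientation-preserving homeomorphism $\psi$ of a surface $F$ and any $s>0$, we model the mapping torus as
\[M_\psi=(F\times\mathbb{R})\,/\,(p,t)\sim(\psi(p),t+s).\]
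Let $\gamma_1,\dots,\gamma_r$ be curves placed at successive heights within one period. Let $\mu_j$ be the meridian of $\gamma_j$, and let $\lambda_j$ be its longitude in the fiber. With suitable orientations, surgery along the slope $\mu_j+n_j\lambda_j$ cuts the fiber and reglues it by $T_{\gamma_j}^{n_j}$. Thus these surgeries turn $M_\psi$ into the mapping torus of
\begin{equation}\label{surgery}
T_{\gamma_1}^{n_1}\cdots T_{\gamma_r}^{n_r}\,\psi .
\end{equation}

An \emph{open book decomposition} $(S,\varphi)$ of $M$ records the fiber surface, or \emph{page}, and the monodromy of a fibered link, called the \emph{binding}. The complement of the binding is the interior of $M_\varphi$.

\begin{definition}
Let $\alpha\subseteq S$ be a properly embedded arc. Attach a band to $S$ at the ends of $\alpha$ to get an oriented surface $S'$, and let $a$ be the union of $\alpha$ with the core of the band. The \textbf{(positive) stabilization} of $(S,\varphi)$ along $\alpha$ is $(S',\varphi T_a)$.
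\end{definition}

The stabilization is again an open book decomposition of $M$. Its page is obtained inside $M$ by plumbing a positive Hopf band onto $S$ along $\alpha$; see \cite{Stallings, Etnyre}. If $S=S_{g,b}$, then $S'=S_{g+1,b-1}$ when $\alpha$ joins different boundary components, and $S'=S_{g,b+1}$ otherwise. The cocore of the new band is an arc of the opposite kind to $\alpha$.

\subsection{Dehn Filling and Volume}
We use the following results.

\begin{theorem}[Thurston {\cite[Chapters 5 and 6]{Notes}}]\label{filling}
Let $Y$ be a compact orientable 3-manifold bounded by tori.
\begin{enumerate}
\item The volumes of the hyperbolic Dehn fillings of $Y$ are bounded above, whether or not $Y$ is hyperbolic. (A bound is given by a fixed multiple of the simplicial volume of $Y$.)
\item Suppose $Y$ is hyperbolic. Fill some of its cusps along slopes that all tend to infinity. Then the fillings are eventually hyperbolic, and their volumes converge to $\vol(Y)$.
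\end{enumerate}
\end{theorem}

\begin{theorem}[Neumann--Zagier {\cite[Theorem 1A]{NZ}}]\label{NZ}
Let $\mu,\lambda$ be a basis for the homology of one cusp of a hyperbolic manifold $Y$. There is a positive definite quadratic form $Q$ such that filling along $p\mu+q\lambda$ decreases the volume by $\pi^2/Q(p,q)+O(1/(p^4+q^4))$.
\end{theorem}

\begin{theorem}[Adams \cite{Adams1, Adams2}]\label{adams}
\leavevmode
\begin{enumerate}
\item Let $Y_1$ and $Y_2$ be hyperbolic manifolds containing incompressible thrice-punctured spheres $\Pi_1$ and $\Pi_2$. Cut along these, and glue the two copies of $\Pi_1$ to the two copies of $\Pi_2$ so as to get an orientable manifold. The result is hyperbolic, with volume $\vol(Y_1)+\vol(Y_2)$.
\item A hyperbolic manifold with $p$ cusps has volume greater than $p$.
\end{enumerate}
\end{theorem}

\section{Plumbing Construction}\label{sec:construction}

We first arrange that the monodromy moves a curve.

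\begin{lemma}\label{start}
Every open book with page $S_{h,b}$ has an iterated stabilization $(S,\varphi)$ such that $S=S_{h',b+1}$, where $h'=\max\{h,1\}$, and $\varphi(d)\neq d$ for some curve $d$.
\end{lemma}

\begin{proof}
If $h=0$, two stabilizations give the page $S_{1,b}$. So we may start from an open book $(S_{h',b},\varphi_0)$. Choose an arc with both ends on one boundary component and a curve $d$ that meets it exactly once. Stabilizing along this arc gives $(S_{h',b+1},\varphi_0T_a)$. The cocore of the new band has algebraic intersection number $\pm1$ with $T_a(d)$ and is disjoint from $\varphi_0^{-1}(d)$. Hence $\varphi_0T_a(d)\neq d$.
\end{proof}

For the rest of this section and all of the next, fix an open book decomposition $(S,\varphi)$ of $M$ such that
\begin{equation}\label{standing}
S=S_{h',b+1}\ \text{ with } h',b\geq 1,\quad\text{and}\quad \varphi(d)\neq d \text{ for some curve } d.
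\end{equation}

Let $Z\subseteq\interior S$ be a one-holed torus. Since $S$ has at least two boundary components, $z=\partial Z$ is a curve. By Lemma \ref{fill} we may choose $Z$ so that $z$ and $\varphi(z)$ fill $S$. Let $x,y\subseteq Z$ be curves meeting once. As $x$ is nonseparating, there is an arc $\alpha$ that joins two different boundary components $c_1,c_2$ of $S$ and meets $x$ exactly once.

Given $k\geq0$, stabilize $2k+1$ times: first along $\alpha$, and after that always along the cocore of the most recent band. We obtain an open book decomposition $(F_k,\psi)$ of $M$ with
\[F_k=S_{h'+1+k,\,b},\qquad \psi=\varphi\theta,\qquad \theta=T_{a_1}T_{a_2}\cdots T_{a_{2k+1}}.\]
We view $S$ as a subsurface of $F_k$, with $c_1$ and $c_2$ pushed slightly into the interior, and we extend its mapping classes by the identity. The construction has these properties.
\begin{enumerate}[(i)]
\item Consecutive curves $a_j$ meet once, and other pairs are disjoint. For $j\geq2$ the curve $a_j$ is disjoint from $S$.
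\item The curve $a_1$ meets each of $c_1$, $c_2$, and $x$ once. It therefore crosses $z$, which separates $x$ from $c_1$.
\item The complement of $S\cup a_1\cup\dots\cup a_{2k+1}$ in $F_k$ consists of collars of boundary components.
\end{enumerate}

\begin{lemma}\label{conj}
For every $f\in\Mod(S)$, the open book $(F_k,f\varphi f^{-1}\theta)$ is isomorphic to one obtained from $(S,\varphi)$ by $2k+1$ stabilizations.
\end{lemma}

\begin{proof}
By (i), the monodromy is conjugate to $\varphi f^{-1}\theta f=\varphi\, T_{f^{-1}(a_1)}T_{a_2}\cdots T_{a_{2k+1}}$. This is the construction above with $\alpha$ replaced by $f^{-1}(\alpha)$.
\end{proof}

\begin{lemma}\label{orbit}
The curves $\psi^n(z)$ and $\psi^n\varphi(z)$, for $n\in\mathbb{Z}$, together fill $F_k$.
\end{lemma}

\begin{proof}
Suppose that a curve $\gamma$ crosses none of them, and put $\gamma_n=\psi^n(\gamma)$. Each $\gamma_n$ crosses neither $z$ nor $\varphi(z)$, so it can be isotoped off $S$ and is fixed by $\varphi$. Hence $\gamma_{n+1}=\theta(\gamma_n)$.

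Write $l=2k+1$ and $a_0=c_1$. We claim that for $0\leq j\leq l$,
\[i(\gamma_n,a_j)=0\quad\text{and}\quad\gamma_{n+1}=T_{a_{j+1}}\cdots T_{a_l}(\gamma_n)\qquad\text{for all } n.\]
We have just checked the case $j=0$. Assume the claim for some $j<l$, and let $\beta=T_{a_{j+2}}\cdots T_{a_l}(\gamma_n)$. These twists fix $a_j$, so $i(\beta,a_j)=0$. By \eqref{twist},
\[0=i(\gamma_{n+1},a_j)=i(T_{a_{j+1}}(\beta),a_j)=i(a_{j+1},\beta).\]
Thus $\gamma_{n+1}=\beta$, and this curve does not cross $a_{j+1}$. Since $n$ was arbitrary, the claim holds for $j+1$.

It follows that $\gamma$ crosses none of $c_1,c_2,a_1,\dots,a_l$. These curves are pairwise in minimal position, so $\gamma$ can be isotoped off their union. By (iii) it then lies in $S$. Since $z$ and $\varphi(z)$ fill $S$, the curve $\gamma$ is parallel to a component of $\partial S$. But $c_1$ and $c_2$ cross $a_1$, and the other components of $\partial S$ belong to $\partial F_k$. This is a contradiction.
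\end{proof}

\section{Hyperbolicity and Volume}\label{sec:volume}

We begin with a criterion for a link of curves in fibers to be hyperbolic. Links of this kind are studied in \cite{Agol, CRY}. We include a proof of the version we need.

\begin{lemma}\label{criterion}
Let $\psi$ be an orientation-preserving homeomorphism of a compact, connected, oriented surface $F$ with $\chi(F)<0$. Let $s\geq1$ be an integer, and let $(C_j)_{j\in\mathbb{Z}}$ be multicurves with $C_{j+s}=\psi(C_j)$. Suppose that
\begin{enumerate}[\upshape (a)]
\item the $C_j$ together fill $F$, and
\item for each $j$, every component of $C_j$ crosses some component of $C_{j+1}$.
\end{enumerate}
Let $L\subseteq M_\psi$ be the image of $\bigcup_j C_j\times\{j\}$. Then $M_\psi-L$ is hyperbolic.
\end{lemma}

\begin{proof}
Let $E$ be the exterior of $L$. It is irreducible, because $M_\psi$ is irreducible and no component of $L$ is null-homotopic. The fiber at height $1/2$ is an essential surface of negative Euler characteristic that misses some component of $\partial E$. In a Seifert fibered space such a surface would be horizontal and would meet every boundary component. So $E$ is not Seifert fibered. By Thurston's hyperbolization theorem \cite{Thurston} and Waldhausen \cite[Lemma 5.3]{Waldhausen}, it suffices to show that every incompressible torus $\mathcal{T}\subseteq E$ is homotopic into $\partial E$.

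The surfaces $(F-C_j)\times\{j\}$ are incompressible. Isotope $\mathcal{T}$ in $M_\psi-L$ to meet them transversely in as few circles as possible. No such circle is then null-homotopic in $\mathcal{T}$ or in $F$. There is at least one circle, since $\pi_1(F)$ contains no $\mathbb{Z}^2$. Thus $\mathcal{T}$ is cut into incompressible annuli, each lying in a slab $F\times[j,j+1]$. Work with one component of the preimage of $\mathcal{T}$ in $F\times\mathbb{R}$. All of its circles represent the same isotopy class $\gamma$ in $F$.

Call an annulus \emph{rising} if it joins the two ends of its slab, and \emph{turning} otherwise. A turning annulus with boundary at height $j$ is parallel in its slab to an annulus in $F\times\{j\}$ \cite[Corollary 3.2]{Waldhausen}. By minimality, the latter annulus contains a component of $C_j$. So in this situation $\gamma$ is a component of $C_j$.

Suppose both types occur, and take a maximal run of consecutive rising annuli. Its lower end, at height $j$, adjoins a turning annulus, so $\gamma$ is a component of $C_j$. The run also contains a circle at height $j+1$, which is disjoint from $C_{j+1}$. This contradicts (b).

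If all annuli are rising, there is a circle at every integer height, so $\gamma$ is boundary parallel by (a). The collars cut off by the circles miss the $C_j$, and $\mathcal{T}$ is homotopic into $\partial M_\psi$ in the complement of $L$.

If all annuli are turning, the circles lie at a single height $j$ and are parallel in $F-C_j$ to one component of $C_j$. Homotoping each annulus within its slab moves $\mathcal{T}$ into a deleted tubular neighborhood of that component.
\end{proof}

We return to the open books $(F_k,\psi)$ of Section \ref{sec:construction}. Take $s=2$ and
\[C_0=z\cup x,\qquad C_1=\varphi(z)\cup\varphi(x).\]
Let $L$ be the resulting four-component link, and let $X_k=\interior M_\psi-L$.

\begin{lemma}\label{base}
Each $X_k$ is hyperbolic, and $\sup_k\vol(X_k)<\infty$.
\end{lemma}

\begin{proof}
Condition (a) of Lemma \ref{criterion} follows from Lemma \ref{orbit}. For (b), note that $z$ and $x$ are curves in $S$ that do not cross $z$. Since $z$ and $\varphi(z)$ fill $S$, both of them cross $\varphi(z)\subseteq C_1$. Next, $C_2$ contains $\varphi\theta(z)=\varphi T_{a_1}(z)$. By \eqref{twist} and (ii), the curve $T_{a_1}(z)$ crosses both $z$ and $x$. So both components of $C_1$ cross $C_2$. By periodicity (b) holds for all $j$, and $X_k$ is hyperbolic.

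To bound the volume, we realize all the $F_k$ inside $M$ and write $K_k=\partial F_k$. The cocore of the first band is an arc in $F_0$ disjoint from $S$. Let $B$ be a small ball around this arc, and view $F_0\cap B$ as a band with a positive half twist. Plumbing a positive Hopf band along the cocore of such a band replaces it by two parallel half-twisted bands. This is the move that takes the fiber of the $(2,n)$ torus link to the fiber of the $(2,n+1)$ torus link. Consequently $F_k$ agrees with $F_0$ outside $B$, and $K_k\cap B$ is a twist region with $2k+1$ crossings.

The link $L$ lies in $S\times[0,1]$, which we identify with a thin collar of $S$ in $M$ that misses $B$. Thus $X_k\cong M-(K_k\cup L)$, where $L\subseteq M-B$ is independent of $k$. Let $\omega\subseteq B$ be an unknotted circle around the two strands of the twist region. Every $X_k$ is a Dehn filling of the single manifold $M-(K_0\cup L\cup\omega)$. Now apply Theorem \ref{filling}(1).
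\end{proof}

We next describe the pieces that we will insert into $X_k$. Let
\[W=(\interior Z\times\mathbb{R}/2\mathbb{Z})-(x\times\{0\})-(y\times\{1\}).\]
This is the complement in the 3-torus of three disjoint circles parallel to the three axes, which is the complement of the Borromean rings. It is hyperbolic, with volume $7.327\ldots$, that of two regular ideal octahedra; see \cite{Notes, Agol}. Let $W(n)$ be the Dehn filling of the cusp at $y$ that inserts $T_y^n$ as in \eqref{surgery}. For large $n$ both $W(n)$ and $W(-n)$ are hyperbolic, and we set
\[w=2\vol(W)<15,\qquad w_n=\vol(W(n))+\vol(W(-n)),\qquad\delta_n=w-w_n.\]
By Theorem \ref{NZ}, $\delta_n=\kappa n^{-2}+O(n^{-3})$ for some $\kappa>0$. In particular $\delta_n-\delta_{n+1}=O(n^{-3})$, while $\delta_{n+1}^{7/5}$ has order $n^{-14/5}$. So we may fix $n_0$ such that for all $n\geq n_0$ the manifolds $W(\pm n)$ are hyperbolic and
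\begin{equation}\label{delta}
0<\delta_n<e^{-1},\qquad \delta_n-\delta_{n+1}\leq\delta_{n+1}^{7/5}.
\end{equation}

\begin{proposition}\label{limit}
Fix $k\geq0$ and $n_1,\dots,n_m\geq n_0$. For $q\geq1$ let
\[f_q=T_z^{q}\,T_x^{q}\,(T_y^{n_1}T_x^{q})(T_y^{n_2}T_x^{q})\cdots(T_y^{n_m}T_x^{q})\in\Mod(S).\]
For large $q$, the mapping torus of $f_q\varphi f_q^{-1}\theta$ on $F_k$ is hyperbolic. As $q\to\infty$, its volume converges to $\vol(X_k)+w_{n_1}+\dots+w_{n_m}$.
\end{proposition}

\begin{proof}
We have $f_q\varphi f_q^{-1}\theta=f_q\cdot(\varphi f_q^{-1}\varphi^{-1})\cdot\psi$, and $T_z$ commutes with $T_x$ and $T_y$. By \eqref{surgery}, the mapping torus is obtained from $M_\psi$ by surgery on a link that does not depend on $q$. Near height $0$ this link consists of $z$ together with a stack of curves $x,y,x,\dots,y,x$ containing $m$ copies of $y$. Near height $1$ it consists of the images of these curves under $\varphi$.

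Let $Y$ be the result of performing the surgeries on the copies of $y$ and $\varphi(y)$, and deleting all the other components and $\partial M_\psi$. These surgeries insert the twists $T_y^{n_i}$ and $T_{\varphi(y)}^{-n_i}$, so $Y$ does not depend on $q$.

We build $Y$ from $X_k$ in $2m$ steps. A step near height $0$ replaces one deleted curve $x\times\{t\}$ by two nearby deleted curves $x\times\{t\}$ and $x\times\{t'\}$, and inserts $T_y^n$ by surgery between them. Deleting $z$ has the same effect as deleting a vertical annulus over $z$ that spans the whole stack. With this convention, the part of the new manifold coming from $\interior Z\times[t,t']$ is $W(n)$ cut open along the thrice-punctured sphere $(\interior Z-x)\times\{0\}$. The rest is the previous manifold cut open along the thrice-punctured sphere $(\interior Z-x)\times\{t\}$. Each of these surfaces is incompressible, since it is a $\pi_1$-injective subsurface of a fiber in an ambient mapping torus. By Theorem \ref{adams}(1), the step preserves hyperbolicity and adds $\vol(W(n))$ to the volume. The steps near height $1$ are the same, with $\varphi(Z)$ in place of $Z$.

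Starting from Lemma \ref{base}, we conclude that $Y$ is hyperbolic with volume $\vol(X_k)+\sum_i w_{n_i}$. The mapping torus of $f_q\varphi f_q^{-1}\theta$ is obtained from $Y$ by filling the deleted curves along slopes $\mu_j\pm q\lambda_j$. Theorem \ref{filling}(2) completes the proof.
\end{proof}

It remains to choose the $n_i$. We use the greedy algorithm, as one does for Egyptian fractions.

\begin{lemma}\label{greedy}
Given $V_1>0$, there is $V_0$ such that for all $v\in[0,V_1]$ and $V\geq V_0$ there are $n_1,\dots,n_m\geq n_0$ with
\[V<v+w_{n_1}+\dots+w_{n_m}<V+\exp(-e^{V/50}).\]
\end{lemma}

\begin{proof}
Assume $V>V_1$, and let $m$ be the least integer with $v+mw>V$. Then $m>(V-V_1)/15$, and $r_0=v+mw-V$ lies in $(0,w]$. Given $r_{i-1}>0$, let $n_i\geq n_0$ be least such that $\delta_{n_i}<r_{i-1}$, and put $r_i=r_{i-1}-\delta_{n_i}>0$. Then
\[v+w_{n_1}+\dots+w_{n_m}=V+r_m.\]

As long as $r_{i-1}>\delta_{n_0}$, each step subtracts $\delta_{n_0}$. So after $m_0=\lceil w/\delta_{n_0}\rceil$ steps the remainder is at most $\delta_{n_0}<e^{-1}$. At every later step we have $n_i>n_0$ and $\delta_{n_i}<r_{i-1}\leq\delta_{n_i-1}$. Hence, by \eqref{delta},
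\[r_i\leq\delta_{n_i-1}-\delta_{n_i}\leq\delta_{n_i}^{7/5}<r_{i-1}^{7/5}.\]
Therefore $r_m\leq\exp(-(7/5)^{m-m_0})$ once $m\geq m_0$. Since $\frac{1}{15}\log\frac75>\frac1{50}$, this is less than $\exp(-e^{V/50})$ when $V$ is large in terms of $V_1$.
\end{proof}

\begin{proposition}\label{key}
Let $(S,\varphi)$ satisfy \eqref{standing}. There is $V_0$ such that for all $k\geq0$ and $V\geq V_0$, some $(2k+1)$-fold stabilization of $(S,\varphi)$ has page $S_{h'+1+k,b}$ and hyperbolic binding with volume in the interval $(V,V+\exp(-e^{V/50}))$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{greedy} with $V_1=\sup_k\vol(X_k)$ and $v=\vol(X_k)$. The limit in Proposition \ref{limit} then lies in the required open interval. So does the volume of the mapping torus of $f_q\varphi f_q^{-1}\theta$ for large $q$. By Lemma \ref{conj}, the interior of this mapping torus is the complement of the binding of a $(2k+1)$-fold stabilization of $(S,\varphi)$.
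\end{proof}

\begin{proof}[Proof of Theorems \ref{books} and \ref{main}]
Lemma \ref{start} provides a stabilization satisfying \eqref{standing} with $h'=\max\{h,1\}$. As $k$ runs over the nonnegative integers, $h'+1+k$ runs over all $g\geq\max\{2,h+1\}$. So Proposition \ref{key} gives Theorem \ref{books}. Applying that theorem to a fibered knot of genus $g(M)$ gives Theorem \ref{main}.
\end{proof}

\section{Sharpness}\label{sec:sharp}

\subsection{The Genus}
If $(F,\psi)$ is an open book decomposition of $M$ with connected binding, and the basepoint lies on $\partial F$, then
\begin{equation}\label{pi1}
\pi_1(M)=\pi_1(F)\,/\,\langle\!\langle\,\gamma^{-1}\psi_*(\gamma):\gamma\in\pi_1(F)\,\rangle\!\rangle .
\end{equation}
In particular, $H_1(M)$ is the cokernel of $\psi_*-I$ acting on $H_1(F)$.

\begin{proof}[Proof of Theorem \ref{sharpgenus}]
(1) A fibered knot of genus zero is not hyperbolic. The complement of a hyperbolic fibered knot of genus one is determined by the conjugacy class of $\psi_*\in SL_2(\mathbb{Z})$, whose trace $\tau$ satisfies $|\tau|>2$. By \eqref{pi1}, $|H_1(M)|=|2-\tau|$. This leaves at most two values of $\tau$, and each is the trace of only finitely many conjugacy classes.

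(2) This example is well known; compare \cite{GL}. The open book $(S_{h,1},\mathrm{id})$ describes $M=\#^{2h}(S^1\times S^2)$, whose fundamental group is free of rank $2h$. By \eqref{pi1}, $g(M)=h$. For any fibered knot of genus $h$ in $M$, the quotient map in \eqref{pi1} is a surjection between free groups of the same finite rank, hence an isomorphism. So $\psi_*$ is the identity. The knot group is then $\pi_1(F)\times\mathbb{Z}$, and the knot is not hyperbolic.

(3) Let $S=S_{h-1,2}$. Attach a band joining the two boundary components to get $F=S_{h,1}$, and let $a\subseteq F$ be a stabilizing curve for this band. Choose a pseudo-Anosov $\varphi_0\in\Mod(S)$. After passing to a power, we may assume that it acts trivially on $H_1(F;\mathbb{Z}/2)$. Let $\varphi=\varphi_0(T_{c_1}T_{c_2})^{2q}$, where $c_1,c_2$ are the components of $\partial S$, and let $M$ be the manifold of the open book $(S,\varphi)$. This is a Dehn filling of the hyperbolic manifold $M_{\varphi_0}$. By Theorem \ref{filling}(2), it is hyperbolic for large $q$.

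Now $(F,\varphi T_a)$ is also an open book decomposition of $M$. Modulo $2$, its monodromy acts on homology as the nontrivial transvection induced by $T_a$. So $H_1(M;\mathbb{Z}/2)$ has dimension $2h-1$, and \eqref{pi1} gives $g(M)=h$. Finally, $(S,\varphi)$ satisfies \eqref{standing} with $h'=h-1$ and $b=1$, so Proposition \ref{key} applies in every genus $g\geq h$.
\end{proof}

\begin{remark}
A preprint of Johnson \cite[Theorem 1]{Johnson} gives further examples with threshold $g(M)+1$. It states that if the monodromy of an open book with page $F$ moves every vertex of the marked arc and curve complex by more than $8-4\chi(F)$, then this is the only open book of the manifold whose page has Euler characteristic at least $\chi(F)$. High powers of a pseudo-Anosov map of $S_{h,1}$ then give hyperbolic manifolds with $g(M)=h$ and just one fibered knot of genus $h$. None of our proofs depend on this.
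\end{remark}

\subsection{The Volume}
Fix $\epsilon>0$ smaller than the Margulis constant. The \emph{thin part} of a hyperbolic manifold $N$ is the set of points lying on a homotopically nontrivial loop of length less than $\epsilon$. We write $\sys(N)$ for the length of a shortest closed geodesic. The \emph{normalized length} of a slope on a flat torus is its length divided by the square root of the area. We need three more results, in which all constants are universal.

\begin{enumerate}[(A)]
\item (Brock--Bromberg \cite[Theorem 6.2]{BB}; see also \cite{FPS}.) Let $\gamma$ be a sufficiently short simple closed geodesic in a hyperbolic manifold $N$. Then $N'=N-\gamma$ is hyperbolic. Let $\mathbb{T}\subseteq N$ and $\mathbb{P}\subseteq N'$ be the components of the thin parts corresponding to $\gamma$. There is a $2$-bilipschitz diffeomorphism $\Phi\colon N-\mathbb{T}\to N'-\mathbb{P}$ in the natural isotopy class.
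\item (Hodgson--Kerckhoff \cite[Theorem 5.12]{HK}.) Filling a cusp along a slope of sufficiently large normalized length $\hat L$ decreases the volume by a positive amount that is $O(1/\hat L^2)$. Other cusps may be left unfilled, as one sees by filling them along long slopes and taking a limit.
\item (J{\o}rgensen--Thurston; see \cite[Theorem 1.1]{KR}.) Given $\ell_0>0$, a hyperbolic manifold $N$ with $\sys(N)>\ell_0$ has a compact core that can be triangulated with $O(\vol(N))$ tetrahedra. Here the constant depends on $\ell_0$.
\end{enumerate}

\begin{lemma}\label{drill}
There are constants $A\geq1$ and $0<\ell_0\leq 1/(4A)$ with the following property. Let $N$ be hyperbolic with $\ell=\sys(N)\leq\ell_0$, and let $N'$ be the complement of a shortest closed geodesic. Then $N'$ is hyperbolic and
\begin{enumerate}
\item $0<\vol(N')-\vol(N)\leq A\ell$;
\item the meridian has length at most $A/\ell$ on $\partial\mathbb{P}$;
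\item $\sys(N')\geq\ell/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\ell_0<\epsilon/2$ small enough for (A) to apply. The radius $\rho$ of $\mathbb{T}$ tends to infinity uniformly as $\ell\to0$ \cite{Meyerhoff}, so we may assume $\rho\geq1$. The flat torus $\partial\mathbb{T}$ has area $2\pi\ell\sinh\rho\cosh\rho$, and its meridian has length $2\pi\sinh\rho$. The square of the normalized length of the meridian is therefore $2\pi\tanh(\rho)/\ell\geq1/\ell$. By (A), on $\partial\mathbb{P}$ it is at least $1/(16\ell)$. Now (B) gives (1).

A loxodromic isometry with translation length at least $\ell$ moves points at distance $\rho$ from its axis by a distance $t$ satisfying $\sinh(t/2)\geq\sinh(\ell/2)\cosh\rho$. Taking $t=\epsilon$ shows that $\cosh\rho=O(1/\ell)$. Together with (A), this gives (2). Having fixed $A$, we decrease $\ell_0$ so that $A\ell_0\leq1/4$.

For (3), suppose that $\eta\subseteq N'$ is a closed geodesic of length less than $\ell/2$. Let $U$ be the component of the thin part containing $\eta$. Its closure is a solid torus disjoint from the closure of $\mathbb{P}$. The loop $\Phi^{-1}(\eta)$ is shorter than $\sys(N)$, so it is trivial or parabolic in $N$. It can thus be homotoped, through loops of length less than $\ell$, to an arbitrarily short loop. While such a loop stays in $\Phi^{-1}(\overline U)$, its image under $\Phi$ is homotopic to $\eta$ and has length less than $2\ell<\epsilon$, so this image avoids $\partial U$. Hence the whole homotopy stays in $\Phi^{-1}(U)$. This gives arbitrarily short loops homotopic to the geodesic $\eta$, which is impossible.
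\end{proof}

\begin{proof}[Proof of Theorem \ref{gaps}]
Let $V$ be large, and put $m=\lfloor 2V\rfloor$ and $D=e^{V^2}$. Let $N$ be hyperbolic with $\vol(N)\leq V+1$. Drill out a shortest geodesic, and repeat for as long as the systole is at most $\ell_0$. After $p$ steps there are at least $p$ cusps, and the volume is at most $V+1+p/4$ by Lemma \ref{drill}(1). Theorem \ref{adams}(2) gives $p<\frac43(V+1)$, so the process stops. Reading it backwards, we get a chain of Dehn fillings
\[N_0\to N_1\to\dots\to N_p=N,\qquad p\leq m,\]
with $\sys(N_0)>\ell_0$. Every $N_i$ has volume at most $2V$, and hence at most $m$ cusps. Write $\ell_i=\sys(N_i)$ for $i\geq1$. We record three estimates, valid for large $V$.

First, there are at most $D$ possibilities for $N_0$. This follows from (C), because $O(V)$ tetrahedra can be glued together in only $e^{O(V\log V)}$ ways.

Second, given $N_{i-1}$ and $R\geq1$, there are at most $DR^2$ possibilities for $N_i$ with $\ell_i\geq1/R$. Indeed, there are at most $m$ cusps to fill, and the filling slope has length at most $AR$ by Lemma \ref{drill}(2). It lies on a flat torus with no essential loop shorter than $\epsilon$, so there are at most $(2AR/\epsilon+1)^2$ such slopes on each cusp.

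Third, Lemma \ref{drill}(3) gives $\ell_{i+1}\leq2\ell_i$. So for $j<p$,
\begin{equation}\label{tail}
0<\vol(N_j)-\vol(N)\leq A(\ell_{j+1}+\dots+\ell_p)\leq A2^m\ell_{j+1}\leq D\ell_{j+1}.
\end{equation}

Now set $R_i=D^{4^i}$. For $0\leq j\leq m$, let $\mathcal{N}_j$ be the set of manifolds that occur as $N_j$ in some chain with $\ell_i\geq1/R_i$ for all $1\leq i\leq j$. We claim that
\[|\mathcal{N}_j|\leq R_{j+1}/D^3.\]
For $j=0$ this is the first estimate. By induction and the second estimate, $|\mathcal{N}_j|\leq(R_j/D^3)DR_j^2\leq R_j^4/D^3$, which proves the claim.

Given $N$ and its chain, let $j\leq p$ be the largest index such that $\ell_i\geq1/R_i$ for all $1\leq i\leq j$. Then $N_j\in\mathcal{N}_j$, and either $j=p$ or $\ell_{j+1}<1/R_{j+1}$. By \eqref{tail}, in both cases
\[\vol(N)\in\big[\vol(N_j)-D/R_{j+1},\ \vol(N_j)\big].\]
Thus all volumes up to $V+1$ are covered by closed intervals, one for each element of each $\mathcal{N}_j$. Their total length is at most $(m+1)/D^2\leq1/2$, and there are at most $(m+1)R_{m+1}/D^3\leq R_{m+1}-1$ of them. Their complement in $[V,V+1]$ therefore has a component of length at least $1/(2R_{m+1})$. Finally, since $16<e^3$, for large $V$ we have
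\[\log(2R_{m+1})\leq\log2+V^2\,4^{2V+1}\leq e^{3V}.\qedhere\]
\end{proof}

\section{Double Branched Covers}\label{sec:covers}

We recall a construction of Sakuma \cite{Sakuma}, which Brooks \cite{Brooks} used to produce hyperbolic examples. Let $M=H\cup_\Sigma H'$ be a Heegaard splitting of genus $g\geq2$. Write $H=P\times[-1,1]$ with $P$ planar. Reflecting the second factor induces an orientation-reversing involution $\iota$ of $\Sigma$, and $H$ is the mapping cylinder of $\Sigma\to\Sigma/\iota$. Choose $\iota'$ for $H'$ in the same way. Then $M$ is the quotient of $\Sigma\times\mathbb{R}$ by the group generated by
\[(p,t)\mapsto(\iota(p),-t)\quad\text{and}\quad(p,t)\mapsto(\iota'(p),2-t).\]
The composition of these two maps generates a subgroup of index two with quotient $M_{\iota'\iota}$. So $M_{\iota'\iota}$ is a 2-fold cover of $M$, branched along the link coming from the fixed circles of $\iota$ and $\iota'$.

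Let $G\leq\Mod(\Sigma)$ be the group of mapping classes that extend over $H$. For $f\in G$ we may replace $\iota$ by $f\iota f^{-1}$ in this construction. Hence
\begin{equation}\label{sakuma}
\iota' f\iota f^{-1}\in\mathfrak{D}_g(M)\qquad\text{for all } f\in G.
\end{equation}

\begin{proof}[Proof of Theorem \ref{covers}]
The hypothesis gives a Heegaard splitting of genus $g$. The group $G$ contains the twists about all meridians of $H$, and it contains a pseudo-Anosov element \cite{FL}. Every orientation-reversing homeomorphism of $\Sigma$ moves some meridian. Indeed, if it fixes two crossing meridians $a$ and $b$, then it sends the meridian $T_a(b)$ to $T_a^{-1}(b)\neq T_a(b)$. By Lemma \ref{fill}, there are meridians $x$ and $x'$ such that $x$ and $\iota(x)$ fill, and $x'$ and $\iota'(x')$ fill. Applying a high power of a pseudo-Anosov element of $G$ to $x$ gives a meridian $y$ that crosses both $x$ and $x'$.

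For odd $r\geq3$, let $\gamma_1,\dots,\gamma_r$ be the sequence $x',y,x,y,x,\dots,y,x$. Put $\psi=\iota'\iota$ and $f_q=T_{\gamma_1}^q\cdots T_{\gamma_r}^q\in G$. Then
\[\iota' f_q\iota f_q^{-1}=(\iota' f_q\iota')\cdot(\psi f_q^{-1}\psi^{-1})\cdot\psi .\]
By \eqref{surgery}, its mapping torus is obtained from $M_\psi$ by surgery, along slopes $\mu_j\pm q\lambda_j$, on the curves
\[\iota'(\gamma_1),\dots,\iota'(\gamma_r),\ \psi(\gamma_r),\dots,\psi(\gamma_1)\]
placed at successive heights. Each of these curves crosses the next. In particular, $\iota'(x)$ and $\psi(x)=\iota'\iota(x)$ fill, and the last curve $\psi(x')$ crosses $\psi\iota'(x')$, which begins the next period.

By Lemma \ref{criterion} the complement of this link is hyperbolic. It has $2r$ cusps, so its volume exceeds $2r$ by Theorem \ref{adams}(2). By Theorem \ref{filling}(2), for large $q$ the mapping torus of $\iota' f_q\iota f_q^{-1}$ is hyperbolic with volume greater than $2r$. Its monodromy is therefore pseudo-Anosov, and it lies in $\mathfrak{D}_g(M)$ by \eqref{sakuma}. Since $r$ can be arbitrarily large, the theorem follows.
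\end{proof}

\end{document}
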